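\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\f}{\mathfrak}
\newcommand{\gc}{\f g^{\C}}
\newcommand{\hc}{\f h^{\C}}
\newcommand{\qc}{\f q^{\C}}
\newcommand{\kc}{\f k^{\C}}
\newcommand{\pc}{\f p^{\C}}
\newcommand{\lc}{\f l^{\C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ind}{Ind}

\title{Branching laws for minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose the restriction of a minimal representation of a semisimple group $G$ to a symmetric subgroup $H$ whose isotropy representation is absolutely irreducible. One formula covers the absolutely simple groups, whether or not the restriction is discretely decomposable, and, outside types $A$ and $C$, the restriction from a complex group to any real form and the tensor product of two minimal representations. The continuous spectrum consists of degenerate principal series and the discrete spectrum of Zuckerman modules in the fair range. Only for $\f g=\f{su}(n,m)$ does the formula need a correction, at finitely many points; the point masses found by Sepp\"anen for $SO(n,m)$ are of this kind. The proof rests on a difference equation for the resolvent of the Casimir operator of $H$.
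\end{abstract}

\maketitle

\section{Introduction}

A branching law describes the restriction of an irreducible unitary representation to a subgroup as a direct integral. Few such laws are known when continuous and discrete spectrum occur together, and minimal representations are a natural place to look for them.

Sepp\"anen (\cite{Se}) restricted the minimal scalar holomorphic representation of $SU(n,m)$ to $SO(n,m)$. He wrote the Casimir operator of the subgroup as a Jacobi matrix and diagonalised it by continuous dual Hahn polynomials. The spectrum is a half-line, together with finitely many points if $n-m>2$. For this pair, Neretin (\cite{Ner}) has given the Plancherel formula for all scalar parameters.

Other minimal representations have been treated family by family. Classical groups can often be handled by dual pairs (\cite{KV}, \cite{HT}). Kobayashi and \O rsted (\cite{KOr}) studied $O(p,q)$, and with Pevzner (\cite{KOP}) the general linear group. Kobayashi and Oshima (\cite{KOs}) decided when the restriction is discretely decomposable, and many of the resulting laws were computed by Loke (\cite{Lo}) and by M\"ollers and Oshima (\cite{MO}). Tensor products were decomposed by Dvorsky and Sahi (\cite{DS}) for conformal groups of Jordan algebras, and by Zhang (\cite{Zh}) for Hermitian groups. Frahm and Labriet (\cite{FL}) recently treated a family of dual pairs with two noncompact members. For arbitrary symmetric pairs, Kobayashi (\cite{Ko}) proved that the multiplicities are bounded.

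In this paper we determine the branching law itself. Under the assumptions of Section 2, the main result, Theorem \ref{main}, reads
\begin{equation}\label{intro}
\pi|_H\;\cong\;\int_0^\infty\Ind_{MN}^H(\xi\otimes|\beta|^{i\lambda})\,d\lambda
\;\oplus\;\bigoplus_{S}\ \bigoplus_{\nu\in s_S+\Z,\ \nu>0}A_S(\nu)
\end{equation}
for $\f g\not\cong\f{su}(n,m)$. Here $\xi$ has dimension $0$, $1$ or $2$, the index $S$ runs through a finite set of closed orbits in a flag variety, and $A_S(\nu)$ is a Zuckerman module. All these data are read off from the associated variety and the lowest $K$-type of $\pi$. For $\f{su}(n,m)$ the formula holds up to finitely many irreducible summands. Corollary \ref{su} identifies them for $SO(n,m)$ and recovers Sepp\"anen's decomposition. Formula \eqref{intro} also gives tensor squares (Corollary \ref{tensor}) and restrictions of complex groups to real forms (Corollary \ref{complex}), for instance in types $F_4$ and $E_8$.

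As in \cite{Se}, we diagonalise the Casimir operator $\Omega$ of $H$. In general it is a block Jacobi matrix, and we do not compute its entries. We prove instead a recursion between $(\nu^2-\Omega)^{-1}$ and $((\nu+1)^2-\Omega)^{-1}$. This continues the resolvent across the continuous spectrum, in the manner of Bernstein's continuation of complex powers, and it makes the sum of the eigenspaces into a $\mathcal D$-module. For $H=K$, the raising and lowering operators involved are those of Brylinski and Kostant (\cite{BK}). We also use Joseph's localisation (\cite{Jo}) and the Casimir estimate behind Vogan's translation principle in the fair range (\cite{V88}).

Symmetric pairs for which $\f h$ has a centre, or for which both groups are complex, are not treated. Neither are tensor products and complex groups of types $A$ and $C$, which largely belong to the theory of dual pairs.

Section 2 fixes the notation. In Section 3 we describe the isotypic subspaces for a maximal compact subgroup $L$ of $H$. Section 4 contains the recursion for the resolvent. We find the discrete spectrum in Section 5 and the continuous spectrum in Section 6. Section 7 works out examples.

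\section{Preliminaries}

Let $G$ be a connected semisimple Lie group with finite centre. Let $\sigma$ be an involution of $\f g$ and $\theta$ a Cartan involution commuting with it, with eigenspace decompositions
$$\f g=\f h\oplus\f q=\f k\oplus\f p .$$
Let $H$, $K$ and $L$ be the connected subgroups with Lie algebras $\f h$, $\f k$ and $\f l=\f h\cap\f k$. We assume that $\hc$ acts faithfully and irreducibly on $\qc$. There are two cases.
\begin{itemize}
\item[(I)] $\gc$ is simple and $\f h$ is semisimple.
\item[(II)] $\gc=\f s\oplus\f s$ with $\f s$ simple, and $\sigma$ exchanges the factors. Thus either $\f g$ is complex and $\f h$ is a real form, or $\f g=\f h\oplus\f h$. Here we assume that $\f s$ is not of type $A$ or $C$.
\end{itemize}
A bar denotes conjugation with respect to $\f g$. \emph{Generic} means outside a countable set, and $\N=\{0,1,\dots\}$.

\subsection{The minimal orbit}
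Let $\OO\subset\gc$ be the minimal nilpotent orbit, or in case (II) the product of the two minimal orbits. We assume that $\OO$ meets $\qc$. This excludes only the pairs with complexification
$(\f{sl}_{2n},\f{sp}_{2n})$, $(\f{so}_n,\f{so}_{n-1})$, $(\f{sp}_{2p+2q},\f{sp}_{2p}+\f{sp}_{2q})$, $(\f f_4,\f{so}_9)$ or $(\f e_6,\f f_4)$,
where the restriction has finite length (\cite{Ko}).

Every $E\in\OO\cap\qc$ lies in an $\f{sl}_2$-triple $(E,T,F)$ with $T\in\hc$ and $F\in\qc$. We call such a triple \emph{admissible}. Let $\f g_j\subset\gc$, $|j|\le2$, be the eigenspaces of $\ad T$, and put
$$\f h_0=\hc\cap\f g_0,\qquad \f n=\hc\cap(\f g_1+\f g_2).$$
Since $\qc\cap\f g_2=\C E$, the vector $E$ is a highest weight vector of $\qc$. We write $\beta$ for its weight, a character of $\f h_0$. All admissible triples are conjugate under $H^\C$, and
$$Y=\mathbb P(\OO\cap\qc)$$
is the variety of conjugates of the parabolic subalgebra $\f h_0+\f n$.

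We identify $\gc$ with its dual by the multiple $B$ of the Killing form for which $B(T,T)=4$. Then $|\beta|=1$. Let $\rho_{\f n}$ and $\rho_0$ be the half sums of the roots in $\f n$ and of the positive roots in $\f h_0$. Let $C_{\f g},C_{\f h},C_{\f k},C_{\f l}$ be the Casimir elements defined by $B$, and put
$$\Omega=C_{\f h}+|\rho_{\f n}|^2 .$$
Its value at the infinitesimal character $\pm\nu\beta+\rho_0$ is $\nu^2$, and its symbol is
$$\varphi(X)=\tfrac14B(X+\sigma X,X+\sigma X).$$

\subsection{Minimal representations}
An irreducible unitary representation $(\pi,\HH)$ of $G$ is \emph{minimal} if its annihilator $J$ has the ideal of the closure $\cl\OO$ as associated graded ideal. We put $A=U(\gc)/J$, so that $\gr A=\C[\cl\OO]$. Outside type $A$, the ideal $J$ is generated by Joseph ideals.

For $\f{sl}(n,\R)$, a minimal representation with $\sigma(J)\ne J$ is a unitary principal series on projective space. Its restriction to $SO(p,q)$ does not depend on the continuous parameter: multiply by an imaginary power of the absolute value of the quadratic form. We take this parameter to be zero. Then $\theta(J)=J$ always, and $\sigma(J)=J$ unless $\f g\cong\f{su}(n,m)$.

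We use the following facts from the classification (\cite{V81}, \cite{T1}, \cite{T2}). For simple $\f g$, the space of $K$-finite vectors is $\pi_K=\bigoplus_{j\ge0}V_j$, where $V_j$ is irreducible with highest weight $\mu+j\alpha$ and $\alpha$ is a highest weight of $\pc$. The weight $\mu$ is orthogonal to every compact root orthogonal to $\alpha$. The representation is determined by $J$ and its $K$-types. Hence $\pi\circ\theta\cong\pi$, and
\begin{equation}\label{parity}
\f p\,V_j\subset V_{j-1}+V_{j+1}.
\end{equation}
For $\f g=\f h\oplus\f h$ we grade the tensor product by total degree.

The associated variety of $\pi$ is the closure of a $K^\C$-orbit $\mathcal C\subset\OO\cap\pc$, and $\mathcal C$ is the intersection of $\OO$ with the span of $\mathcal C$. The orthogonal complement $\mathcal C^\perp$ is $\kc$ plus one of $\f p^\pm$ for each Hermitian factor, and it acts locally finitely on $\pi_K$. On $\gr\pi_K$ the action is by Cartan products. This module is therefore torsion free over $\C[\cl\mathcal C]$, and it is a line bundle on $\mathcal C$. The fibre at $X\in\mathcal C$ is spanned by the eigenvector $v_X\in V_0$ of $[\overline X,X]$ with the largest eigenvalue.

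Fix an admissible triple. Let $\f a$ be spanned by the components of $T$ in the simple factors of $\gc$, and put $\f b=\f a+\f g_1+\f g_2$. In case (I) let $e=E^2$. In case (II) write $E=E_1+E_2$ as the sum of its components and let $e=4E_1E_2$. In both cases
$$e=E^2-z^2\quad\text{with } z\in\f n\cap\f g_2 .$$

\begin{lemma}[Joseph]\label{joseph}
The algebra $U(\f b)$ embeds in $A$, and for each $a\in A$ there is an $n$ with $e^na\in U(\f b)$.
\end{lemma}

\begin{proof}
It suffices to consider one simple factor. The part of $\cl\OO$ where the linear function $E$ does not vanish is $\C^\times\exp(\ad(\f g_1+\f g_2))F$. Restriction of linear forms maps it isomorphically onto $\{E\ne0\}\subset\f b^*$. This gives the embedding. It also shows that if $a$ has degree $d$ and $T$-weight $j$, then $E^na-u$ has degree at most $d+n-1$ and weight $j+2n$ for some $n$ and some $u\in U(\f b)$. This step lowers $2d-j$, which is nonnegative for $a\neq0$. Now use induction.
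\end{proof}

\subsection{Zuckerman modules}\label{zuck}
Let $\mathcal S$ be the set of connected components of $\mathbb P(\mathcal C\cap\qc)\subset Y$. Their points are $\theta$-stable parabolic subalgebras, so $\mathcal S$ is a finite set of closed $L^\C$-orbits. For $S\in\mathcal S$ choose $[F]\in S$, and scale $F$ so that $E=\overline F$, $T=[E,F]$ and $F$ form an admissible triple. We call it a triple \emph{attached to} $S$. Then $T\in i\f l$. Put
$$\lambda_S(\nu)=\nu\beta-\rho_{\f n}+2\rho(\f n\cap\pc),$$
a character of $\lc\cap\f h_0$. Define $s_S$ by $Tv_F=\lambda_S(s_S)(T)\,v_F$. If $\mu(T)$ denotes this eigenvalue, then
\begin{equation}\label{sS}
s_S=\tfrac12\mu(T)+\tfrac14\operatorname{tr}(\ad T|_{\f n\cap\lc})-\tfrac14\operatorname{tr}(\ad T|_{\f n\cap\pc}).
\end{equation}

Let $\mathcal D_\nu$ be the sheaf of differential operators on $Y$ twisted by $\mathcal O(\nu)\otimes K_Y^{1/2}$. By Kashiwara's equivalence, an $L^\C$-equivariant $\mathcal D_\nu$-module supported on $S$ is a sum of copies of one irreducible module, which exists exactly when $\lambda_S(\nu)$ is a weight of a maximal torus of $L$. We write $A_S(\nu)$ for the global sections of this irreducible module. It is the Zuckerman module $A_{\f h_0+\f n}(\nu\beta-\rho_{\f n})$ (cf.\ \cite{HMSW}, \cite{Ki}), and $\nu>0$ is the fair range. For large $\nu$ the modules $A_S(\nu)$ are irreducible and mutually inequivalent (\cite{BB}).

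A local section has \emph{order} at most $j$ if it is killed by the $(j+1)$st power of the ideal of $S$. The quotients of this filtration are the homogeneous bundles on $S$ with fibres $S^j(\f n\cap\pc)\otimes\C_{\lambda_S(\nu)}$. By the Borel--Weil theorem, with $T$ dominant, every highest weight $\eta$ of an $L$-type in $A_S(\nu)$ satisfies
\begin{equation}\label{bound}
\eta(T)\ge\lambda_S(\nu)(T)=2\nu+\text{const},
\end{equation}
with equality for sections of order zero.

\section{The $L$-types}

Let $\pi_\delta$ be the isotypic subspace of $\pi_K$ for the $L$-type $\delta$. We say that we are in the \emph{continuous case} if some $X\in\mathcal C$ satisfies $\sigma X=\overline X$. We then scale $X$ so that $\varphi(X)=4$, and put
$$T_0=\tfrac12(X+\overline X)\in\f p\cap\f h,\qquad M=Z_H(T_0),\qquad \Xi=\mathcal C\cap\{X,\overline X\}.$$

\begin{lemma}\label{free}
Outside the continuous case, every $\pi_\delta$ is finite dimensional. In the continuous case, $\gr\pi_\delta$ is free of finite rank over $\C[\varphi]$, and hence so is $\pi_\delta$ over $\C[\Omega]$. Moreover, $T_0$ belongs to an admissible triple, and $X\mapsto\frac12(X+\sigma X)$ maps the level set $\Sigma=\{X\in\mathcal C\mid\varphi(X)=4\}$ onto $L^\C\cdot T_0$ with fibre $\Xi$ over $T_0$.
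\end{lemma}

\begin{proof}
By the Kempf--Ness theorem, every closed $L^\C$-orbit in $\cl\mathcal C$ contains a point $X$ with $[\overline X,X]\in\qc$. Let $X\neq0$. Then $\sigma$ reverses the grading defined by $[\overline X,X]$. For simple $\f g$ this forces $\sigma X\in\C\overline X$. For $\f g=\f h\oplus\f h$ it forces $X=(X_1,c\overline{X_1})$ with $|c|=1$, with the same conclusion. After rescaling, $\sigma X=\overline X$ and $\varphi(X)>0$.

Thus $\C[\cl\mathcal C]^L$ consists of the constants outside the continuous case, and is finite over $\C[\varphi]$ in it. Each $\gr\pi_\delta$ is finitely generated and torsion free over this ring. This proves the first two statements.

If $X\in\Sigma$, then $B(X,\sigma X)\neq0$, so $X$ and $\sigma X$ generate a copy of $\f{sl}_2$. In it, $\frac12(X+\sigma X)$ is the neutral element of an admissible triple. Semisimple elements of $\pc\cap\hc$ which are $H^\C$-conjugate are $L^\C$-conjugate, so the image of $\Sigma$ is one orbit. If $X$ maps to $T_0$, then $X-T_0$ lies in the line $\pc\cap\qc\cap(\f g_2+\f g_{-2})$, and nilpotency leaves two possibilities.
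\end{proof}

In the continuous case, let $MN$ be the parabolic subgroup of $H$ defined by $T_0$. The group $M$ acts on the line $\f q\cap\f g_2$ by a character, again denoted by $\beta$. The group $L\cap M$ acts on the sum of fibres
\begin{equation}\label{xi}
\xi=\bigoplus_{X\in\Xi}\C v_X .
\end{equation}
Outside the continuous case we put $\xi=0$.

\section{The action of the Casimir element}

\subsection{Identities in $A$}
Let $\V_\nu$ be the generalised Verma module of $\hc$ induced from the character $-\nu\beta-\rho_{\f n}$ of $\f h_0+\f n$. For generic $\nu$ it is irreducible, and $\qc\otimes\V_\nu$ is a direct sum of irreducible generalised Verma modules, one for each $\f h_0$-constituent of $\qc$. Each of $\V_{\nu\pm1}$ occurs once.

\begin{lemma}\label{model}
For generic $\nu$, the action of $\hc$ on $\bigoplus_{j\in\Z}\V_{\nu+j}$ extends to a faithful action of $A$. An element $X\in\qc$ acts as $X_++X_0+X_-$, where the three terms change $j$ by $1$, $0$ and $-1$. We have $E_-\ne0$ on each summand. If $\sigma(J)=J$, then $X_0=0$.
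\end{lemma}

\begin{proof}
Induce the character $-\nu\beta-\rho_{\f n}$ from $\C T+\f n$ to $\f b$, call the generator $v$, and invert $e$. By Lemma \ref{joseph} the result is an $A$-module. Since $z$ acts locally nilpotently, $E$ is invertible. A basis consists of the ordered monomials in $\f b\cap\qc$, with integer powers of $E$, applied to $v$. The bracket pairs $\f n$ nondegenerately with $(\f b\cap\qc)/\C E$ through its $E$-component. Hence the $\f n$-invariants are spanned by the vectors $E^jv$.

We compute the action of $\f h_0$ on $v$. Let $\f m=\f g_0\cap\f a^\perp$. Then $\f h_0\cap T^\perp\subset[\f m,\f m]$, because $\f m$ is semisimple outside type $A$, and $\hc=\f{so}_n$ in type $A$. In case (II) the algebra $\f h_0\cap T^\perp$ is semisimple and kills $v$. In case (I), an element $Z\in\f m$ acts on the Heisenberg algebra $\f g_1+\f g_2$ as does $E^{-1}$ times a symmetrised quadratic expression in $\f g_1$. The difference commutes with $\f b$, so it is a scalar. This scalar is a character of $\f m$ and vanishes on $[\f m,\f m]$. The vector $v$ is killed by the Lagrangian $\f n\subset\f g_1$, so $Zv=-\rho_{\f n}(Z)v$ for $Z\in\f h_0\cap T^\perp$.

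Thus $E^{-j}v$ generates a copy of $\V_{\nu+j}$. Each summand of $\qc\otimes\V_{\nu+j}$ is generated by $\f n$-invariants. Comparing $T$-weights, its image is zero or is one of $\V_{\nu+j}$, $\V_{\nu+j\pm1}$. So the sum of these copies is an $A$-module. It is faithful because every nonzero ideal of $A$ contains a highest weight vector for $\ad\gc$, hence a power of $e$. If $\sigma(J)=J$, then $\sigma$ acts on the module fixing $v$. It acts by $(-1)^j$ on $\V_{\nu+j}$, so $X_0=0$.
\end{proof}

The next lemma carries identities from this module to all eigenvectors of $\Omega$.

\begin{lemma}\label{transfer}
If $a(\nu)\in A[\nu]$ annihilates $\V_\nu$ for generic $\nu$, then $a(\nu)\in A[\nu](\Omega-\nu^2)$.
\end{lemma}

\begin{proof}
We may assume that $a=a_0+a_1\nu$. Let $D$ act by $\nu+j$ on $\V_{\nu+j}$. Then $a_0=-a_1D$ and $a_0D=-a_1\Omega$. If $a\ne0$, both $a_i$ are nonzero. Since $A$ is a Noetherian domain, $ca_0=c'a_1$ for some $c,c'\ne0$. Multiplying on the right by $D$ gives $ca_1\Omega=c'a_0$. Taking symbols, we find that $\varphi$ is the square of a rational function on $\OO$. As $\cl\OO$ is normal, this function is linear. It is also $\hc$-invariant, which is impossible.
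\end{proof}

For $X\in\qc$ we define elements of $A[\nu]$ by
\begin{align*}
X'&=[\Omega,[\Omega,X]]-2\Omega X-2X\Omega+X,\\
X(\nu)&=(2\nu+1)\big([\Omega,X]+(2\nu-1)X\big)+X',\\
\widetilde X(\nu)&=(2\nu+1)\big([\Omega,X]+(2\nu+3)X\big)+X'.
\end{align*}
On $\V_\nu$ we have $X'=(1-4\nu^2)X_0$ and $X(\nu)=4\nu(2\nu+1)X_+$. Checking the three components in Lemma \ref{model} separately gives the identities
\begin{equation}\label{shift}
[\Omega,X']=0,\qquad \big(\Omega-(\nu+1)^2\big)X(\nu)=\widetilde X(\nu)\big(\Omega-\nu^2\big)
\end{equation}
in $A[\nu]$. Let $\mathcal E_\nu$ be the kernel of $\Omega-\nu^2$ in an arbitrary $A$-module, and let $\{X_i\}$, $\{X^i\}$ be dual bases of $\qc$. By \eqref{shift} we have $\hc$-maps
\begin{align*}
\iota_\nu&:\mathcal E_\nu\to\qc\otimes\mathcal E_{\nu+1}, & w&\mapsto\textstyle\sum_iX^i\otimes X_i(\nu)w,\\
p_\nu&:\qc\otimes\mathcal E_{\nu+1}\to\mathcal E_\nu, & X\otimes w&\mapsto X(-\nu-1)w .
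\end{align*}

\begin{prop}\label{ident}
\begin{enumerate}
\item The centre of $U(\hc)$ maps into $\C[\Omega]\subset A$. The value $\Omega=\nu^2$ corresponds to the infinitesimal character $\nu\beta+\rho_0$.
\item There are a polynomial $b\ne0$ and $a(\nu)\in A[\nu]$ such that
\begin{equation}\label{bdef}
\textstyle\sum_iX^i(-\nu-1)X_i(\nu)=b(\nu)+a(\nu)(\nu^2-\Omega).
\end{equation}
In particular $p_\nu\iota_\nu=b(\nu)$.
\item If $\nu>0$, then $\iota_\nu p_\nu=b(\nu)$ on the kernel of $\Omega-\nu^2$ in $\qc\otimes\mathcal E_{\nu+1}$.
\item For $\nu>0$ define $X_+=X(\nu)/(4\nu(2\nu+1))$ on $\mathcal E_\nu$. These operators make $\bigoplus_{j\in\N}\mathcal E_{\nu+j}$ a graded module over the homogeneous coordinate ring of $Y$. With the action of $\hc$, the associated sheaf is a $\mathcal D_\nu$-module.
\end{enumerate}
\end{prop}

\begin{proof}
An $\hc$-invariant element of $A$ acts on $\V_\nu$ by a scalar, which is polynomial in $\nu$ by Lemma \ref{joseph}. By Lemma \ref{transfer} the polynomial is even, and the element is the corresponding polynomial in $\Omega$. This gives (1) and \eqref{bdef}.

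Since $E_-\ne0$, the element $E(-\nu)$ is not in $A[\nu](\Omega-\nu^2)$, and so neither is $E(\nu)$. Hence, in the module of Lemma \ref{model}, both $\iota_\nu$ and $p_\nu$ are nonzero for some generic $\nu$. They are multiples of the inclusion of, and the projection onto, the summand $\V_\nu$ of $\qc\otimes\V_{\nu+1}$. Thus $b\neq0$.

The other summands correspond to the highest weights $\eta\ne\beta$ of $\f h_0$ in $\qc$, and $\Omega$ acts on them by
$$c_\eta(\nu)=|\eta-(\nu+1)\beta+\rho_0|^2-|\rho_0|^2 .$$
Therefore
$$\prod_\eta\big(c_\eta(\nu)-\nu^2\big)\,\iota_\nu p_\nu=b(\nu)\prod_\eta\big(c_\eta(\nu)-\Omega\big)$$
on $\qc\otimes\V_{\nu+1}$. By Lemma \ref{transfer} the same holds on $\qc\otimes\mathcal E_{\nu+1}$ for all $\nu$. Each $\eta$ is dominant for $\f h_0$ and has $\langle\eta,\beta\rangle\le\frac12$, so $c_\eta(\nu)\ge(\nu+\frac12)^2$ for $\nu>0$. This proves (3).

Finally, $\V_\nu$ is the space of sections of the irreducible $\mathcal D_\nu$-module supported at $[E]$. By multiplicity one, the map $X\otimes w\mapsto X(\nu)w$ is a multiple of multiplication by $X\in H^0(Y,\mathcal O(1))$. So the operators $X(\nu)$ satisfy the relations of the coordinate ring. They also satisfy the relations expressing that sections of the bundle of isotropy algebras act through the twisting character. All these relations are homogeneous in $\qc$ and polynomial in $\nu$, so Lemma \ref{transfer} gives (4).
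\end{proof}

Define the finite \emph{exceptional set}
$$\mathcal Z=\{\nu\mid \operatorname{Re}\nu\ge0,\ b(\nu+j)=0\text{ for some }j\in\N\}.$$

\begin{prop}\label{roots}
If $\sigma(J)=J$, then
$$b(\nu)=-8(\nu+1)(2\nu+1)^2(\nu+r_1)(\nu+r_2)(\nu+r_3),$$
with the positive numbers $r_i$ in the table below. In particular $\mathcal Z$ is empty.
\end{prop}

$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|l}
\gc\text{ or }\f s&\gamma_0&\hc\text{ in case (I)}&r_i\text{ in case (I)}&r_i\text{ in case (II)}\\ \hline
\f{sl}_n&-\frac{n(n-1)}4&\f{so}_n&\frac12,\ \frac{n-2}4,\ \frac n4&\\
\f{so}_n&-\frac{n(n-4)}4&\f{so}_p+\f{so}_q\ (p,q\ge3)&1,\ \frac{p-2}2,\ \frac{q-2}2&\frac32,\ \frac{n-5}2,\ \frac{n-3}2\\
\f g_2&-\frac{28}9&\f{sl}_2+\f{sl}_2&\frac13,\ \frac23,\ 1&\frac56,\ \frac76,\ \frac32\\
\f f_4&-\frac{39}2&\f{sp}_6+\f{sl}_2&1,\ \frac32,\ 2&2,\ \frac52,\ 4\\
\f e_6&-36&\f{sl}_6+\f{sl}_2&1,\ 2,\ 3&\frac52,\ \frac72,\ \frac{11}2\\
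&&\f{sp}_8&\frac32,\ 2,\ \frac52&\\
\f e_7&-84&\f{so}_{12}+\f{sl}_2&1,\ 3,\ 5&\frac72,\ \frac{11}2,\ \frac{17}2\\
&&\f{sl}_8&2,\ 3,\ 4&\\
\f e_8&-240&\f e_7+\f{sl}_2&1,\ 5,\ 9&\frac{11}2,\ \frac{19}2,\ \frac{29}2\\
&&\f{so}_{16}&3,\ 5,\ 7&
\end{array}$$

\begin{proof}
The number $\gamma_0$ is the Casimir value of a simple factor modulo $J$, when long roots have squared length $2$. It is computed from the infinitesimal character (\cite{Jo}, \cite{T2}). Let $h^\vee$ be the dual Coxeter number of that factor, and put
$$(\gamma,\kappa)=(\gamma_0/2,\ 2h^\vee+2)\ \text{ in case (I)},\qquad(\gamma,\kappa)=(2\gamma_0,\ 4h^\vee)\ \text{ in case (II)}.$$
Then $C_{\f g}=\gamma$ in $A$. The $\gc$-invariant part of $\Omega$ is $\omega=|\rho_{\f n}|^2+\gamma\dim\f h/\dim\f g$. The remainder lies in the Cartan square of $\gc$, respectively in $\f s\otimes\f s$, on which $\ad C_{\f g}$ acts by $\kappa$. Hence, with $\tau=-\gamma-|\rho_{\f n}|^2$,
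$$\sum_iX^iX_i=-\Omega-\tau,\qquad -2\sum_iX^i[\Omega,X_i]=\sum_i[X^i,[X_i,\Omega]]=\kappa(\Omega-\omega).$$
Let $c_\pm$ be the scalars $\sum_i(X^i)_\mp(X_i)_\pm$ on $\V_\nu$. As $X_0=0$, the two identities read
$$c_++c_-=-\nu^2-\tau,\qquad (1+2\nu)c_++(1-2\nu)c_-=-\tfrac\kappa2(\nu^2-\omega).$$
Therefore
$$-2\nu c_+=\nu^3+\tfrac{\kappa-2}4\,\nu^2+\tau\nu-\tfrac{\kappa\omega}4-\tfrac\tau2 .$$
Substituting the data of each pair gives the factorisations in the table. Finally, $b(\nu)=16\nu(\nu+1)(2\nu+1)^2c_+$.
\end{proof}

\subsection{The resolvent}
The operator $\Omega$ is essentially self-adjoint on $\pi_K$ (\cite{NS}), and its closure commutes with $H$. It is bounded above on each $L$-isotypic subspace, since $C_{\f h}\le C_{\f l}$. We regard $\HH$ as a subspace of the $A$-module $\widehat\pi=\prod_jV_j$. Analyticity in $\widehat\pi$ is meant coordinatewise. For $\operatorname{Re}\nu>0$ and $f\in\pi_K$ put
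$$R(\nu)f=(\nu^2-\Omega)^{-1}f .$$
This is holomorphic outside a bounded real interval depending on $f$.

\begin{prop}\label{resolvent}
On $\pi_K$ we have $X'R(\nu)=R(\nu)X'$ and
\begin{align}
X(\nu)R(\nu)&=R(\nu+1)\widetilde X(\nu),\label{up}\\
X(-\nu-1)R(\nu+1)&=R(\nu)\widetilde X(-\nu-1).\label{down}
\end{align}
Each $R(\nu)f$ continues meromorphically to $\C\setminus\R$. The spectrum of $\Omega$ in $(-\infty,0]$ is absolutely continuous, apart from possible eigenvalues $\nu^2$ with $\nu\in\mathcal Z$. Up to a scalar factor, its density at $-\lambda^2$ is $W(i\lambda)$, where $W(\nu)=R(\nu)-R(-\nu)$.
\end{prop}

\begin{proof}
On an $L$-isotypic subspace, $\Omega$ differs by a constant from the Laplacian $C_{\f h}-2C_{\f l}$. This Laplacian generates a semigroup, given by the heat kernel, in every Banach representation of $H$ (\cite{Nel}). Apply this to the space of $C^5$-vectors for $G$. For large real $\nu$, we find that $R(\nu)f$ is a $C^5$-vector. The three identities then follow from \eqref{shift}, used with $\nu$ and with $-\nu-1$. They persist by analytic continuation.

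Combining \eqref{bdef} and \eqref{up} gives
\begin{equation}\label{rec}
b(\nu)R(\nu)f=\sum_iX^i(-\nu-1)R(\nu+1)\widetilde X_i(\nu)f-a(\nu)f .
\end{equation}
This continues $R(\nu)f$ to $\C\setminus\R$, with no pole at $i\lambda$ unless $b(i\lambda)=0$. Stone's formula gives the statement on $(-\infty,0)$. As $\nu\to0$ along $\arg\nu=\pi/4$, the operator $\nu R(\nu+1)$ stays bounded. If $b(0)\ne0$, then \eqref{rec} gives $\nu^2R(\nu)f\to0$, so $0$ is not an eigenvalue.
\end{proof}

\section{The subrepresentations of $\pi|_H$}

Choose a $\Z$-invariant measure on $\R$ which dominates, in the variable $\nu>0$, the spectral measure of $\Omega=\nu^2$. For $f\in\pi_K$ let $P_\nu f\in\widehat\pi$ be the density of the spectral measure, and put $\mathcal N_\nu=P_\nu\pi_K$. Until Lemma \ref{support} is proved, statements hold for almost all classes of $\nu$ modulo $\Z$. Note that $\Omega=\nu^2$ on $\mathcal N_\nu$, and that $P_\nu f=0$ for large $\nu$.

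Taking jumps across the real axis in Proposition \ref{resolvent}, we get $X'P_\nu=P_\nu X'$ and
\begin{equation}\label{jumps}
\begin{aligned}
(\nu+1)X(\nu)P_\nu&=\nu P_{\nu+1}\widetilde X(\nu),\\
\nu X(-\nu-1)P_{\nu+1}&=(\nu+1)P_\nu\widetilde X(-\nu-1).
\end{aligned}
\end{equation}
So $\iota_\nu$ and $p_\nu$ restrict to the spaces $\mathcal N_\nu$. By Proposition \ref{ident}(4), the module $\bigoplus_j\mathcal N_{\nu+j}$ defines an $L^\C$-equivariant $\mathcal D_\nu$-module $\mathscr N(\nu)$. Since $p_\nu\iota_\nu=b(\nu)$,
\begin{equation}\label{inj}
\mathcal N_\nu\hookrightarrow\Gamma(Y,\mathscr N(\nu))\qquad(\nu\notin\mathcal Z).
\end{equation}

Suppose that $P_{\nu+1}f=P_{\nu+2}f=0$. From \eqref{jumps} and the identity
$$(2\nu+3)\widetilde X(\nu)+(2\nu+1)\widetilde X(-\nu-2)=4(\nu+1)\big((2\nu+1)(2\nu+3)X+X'\big)$$
we obtain
\begin{equation}\label{top}
P_{\nu+1}Xf=X_+P_\nu f\qquad(X\in\qc,\ \nu>0).
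\end{equation}
Call the nonzero $P_\nu f$ with largest $\nu$ the \emph{top component} of $f$. By \eqref{top}, $\qc$ acts on top components through the operators $X_+$, as long as the result is nonzero. Every nonzero element of $\mathcal N_\nu$ is a top component, since higher components can be removed by a polynomial in $\Omega$.

\begin{lemma}\label{support}
The sheaf $\mathscr N(\nu)$ is supported on $\bigcup_{S\in\mathcal S}S$. The spectrum of $\Omega$ in $(0,\infty)$ consists of eigenvalues, finitely many in each bounded interval.
\end{lemma}

\begin{proof}
Let $w$ be the top component of $f$, and let $X\in\mathcal C^\perp$. The vectors $X^jf$ span a finite dimensional space, so $P_{\nu+j}X^jf=0$ for large $j$. By \eqref{top}, $(X-\sigma X)_+^jw=0$. The support therefore lies in the common zero set of the sections $X-\sigma X$, which is $\mathbb P(\mathcal C\cap\qc)$.

If $\mathcal N_\nu\ne0$ and $\nu\notin\mathcal Z$, then $\mathscr N(\nu)\neq0$ by \eqref{inj}. So $\lambda_S(\nu)$ is a weight for some $S$, which confines $\nu$ to finitely many arithmetic progressions.
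\end{proof}

From now on $P_\nu$ is the projection onto the eigenspace $\HH_\nu=\ker(\Omega-\nu^2)$, and top components are taken over all $\nu>0$. By Lemma \ref{free}, $\HH_\nu$ is admissible and $\mathcal N_\nu$ is its space of $L$-finite vectors.

Fix $S\in\mathcal S$ and a triple attached to it, and put $v_k=e^kv_F$. This vector is an eigenvector for $\f b\cap\kc$. With $T$ dominant, it is a highest weight vector for both $K$ and $L$, of weight $2k\beta+O(1)$. Here $\beta=\frac12B(T,\cdot)$.

\begin{lemma}\label{exist}
For large $k$, the vector $v_k$ has a top component, and this is a nonzero section supported on $S$.
\end{lemma}

\begin{proof}
Consider a simple factor of $\f g$ and, for the moment, the components of $E,T,F$ in it. Let $u_j$ be the unit highest weight vector of its $j$th $K$-type, and put $a_j=\|Eu_j\|$. Then
$$a_j^2=\|Fu_j\|^2+\langle Tu_j,u_j\rangle\ge a_{j-1}^2+2j+\text{const},$$
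so $a_j^2\ge j^2-O(j)$. The unit vector $v=v_k/\|v_k\|$ is a multiple of $u_{2k}$, or of $u_k\otimes u_k$ if $\f g$ is not simple. In both cases $\frac12(\|Ev\|^2+\|Fv\|^2)\ge2k^2-O(k)$.

Summing over an orthonormal basis of $\f p\cap\f q$, we have
$$\langle C_{\f h}v,v\rangle=\langle(C_{\f g}+C_{\f l}-C_{\f k})v,v\rangle+\sum_X\|Xv\|^2 .$$
Both $C_{\f l}$ and $C_{\f k}$ act on $v$ by $4k^2+O(k)$, and the basis may include the real and imaginary parts of $E$. Hence $\langle\Omega v,v\rangle\ge2k^2-O(k)$. So $v_k$ has a top component $w\in\mathcal N_\nu$ with $\nu\ge\sqrt2\,k-O(1)$. By \eqref{inj} it is a nonzero section.

Let $S'\ne S$ have an attached triple $(E',T',F')$, with $T'$ dominant for the same positive system of $\f l$. Then $\beta(T')\le1$, since the eigenvalue $2$ of $\ad T'$ on $\qc$ belongs to $\C E'$ alone. If $w$ had a component on $S'$, then \eqref{bound} would give $\nu\le k+O(1)$. This is false for large $k$.
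\end{proof}

\begin{lemma}\label{multone}
The part of $\mathscr N(\nu)$ supported on $S$ is irreducible if $\nu\in s_S+\Z$, and zero otherwise.
\end{lemma}

\begin{proof}
Let $w\in\mathcal N_{\nu_1}$ be the top component of $v_k$ given by Lemma \ref{exist}. Let $U\subset Y$ be the cell where the section $E$ does not vanish. By the proof of Lemma \ref{joseph}, the linear functions in $\f b\cap\qc$ are coordinates on the cone over $U$. The set $U\cap\mathbb P(\pc)$ is defined by the vanishing of those in $\kc$. It is connected, so it equals $U\cap S$, and $\f b\cap\qc\cap\pc$ gives coordinates on the cone over it. The vector fields in $\f n\cap\pc$ trivialise the normal bundle of $U\cap S$.

Now $\f b\cap\pc=(\f n\cap\pc)\oplus(\f b\cap\qc\cap\pc)$. Let $m$ run through the ordered monomials in a basis adapted to this sum, and let $m_+$ arise from $m$ by replacing each factor $X\in\qc$ by $X_+$. Passing to the graded sheaf of the order filtration, we see that the sections $m_+w$ are linearly independent over $U$. Moreover, the order of a combination of them is the order of $w$ plus its degree in $\f n\cap\pc$.

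Let $w'$ be the top component of any $f\in\pi_K$, and suppose that $w'|_U\ne0$. Since $\pi_K=Av_k$, Lemma \ref{joseph} shows that some $e^nf$ is a combination of the vectors $mv_k$. We compare top components by \eqref{top}. By the independence there is no cancellation, so $E_+^{2n}w'$ is a combination of the sections $m_+w$.

It follows that $\mathscr N(\nu)|_U=0$ unless $\nu\in\nu_1+\Z$. It also follows that $w$ has order zero and generates all sections of order zero over the functions on $U\cap S$. So the bundle of sections of order zero has rank one, which is the irreducibility. Finally, $w$ is a highest weight vector of order zero, so $\lambda_S(\nu_1)(T)=\mu(T)+4k$. That is, $\nu_1=s_S+2k$.
\end{proof}

\begin{thm}\label{discrete}
For $\nu>0$, $\nu\notin\mathcal Z$, the space of $L$-finite vectors in $\HH_\nu$ is isomorphic to
$$\bigoplus_{S\in\mathcal S,\ \nu\in s_S+\Z}A_S(\nu).$$
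\end{thm}

\begin{proof}
By Lemmas \ref{support} and \ref{multone}, this sum is $\Gamma(Y,\mathscr N(\nu))$. We must show that \eqref{inj} is onto. For large $\nu$ the summands are irreducible and inequivalent, and $\mathcal N_\nu$ projects nontrivially to each of them. So the claim holds for large $\nu$.

Assume it for $\nu+1$, and let $w\in\Gamma(Y,\mathscr N(\nu))$. Multiplication by sections gives
$$\iota_\nu w=4\nu(2\nu+1)\textstyle\sum_iX^i\otimes(X_i)_+w\in\qc\otimes\mathcal N_{\nu+1}.$$
The element $\Omega$ acts by $\nu^2$ on sections of any $\mathcal D_\nu$-module, hence on $\iota_\nu w$. By Proposition \ref{ident}(3), the element $w'=b(\nu)^{-1}p_\nu\iota_\nu w$ of $\mathcal N_\nu$ satisfies $\iota_\nu w'=\iota_\nu w$. The sections $X_i$ have no common zero, so $w=w'$.
\end{proof}

\section{The branching law}

In the continuous case put $\mathcal F_\nu=\pi_K/(\Omega-\nu^2)\pi_K$. It is admissible by Lemma \ref{free} and has an infinitesimal character by Proposition \ref{ident}(1). So it has finite length.

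We recall the reduction to real infinitesimal character, a consequence of the Langlands classification (\cite{SV}; cf.\ \cite{Kn}, Thm.\ 16.10). For $\lambda>0$, the irreducible Harish-Chandra modules whose infinitesimal character has imaginary part $\lambda\beta$ are exactly the modules $\Ind_{MN}^H(\chi\otimes|\beta|^{i\lambda})$, with $\chi$ irreducible of real infinitesimal character. Different $\chi$ give inequivalent modules. Induction is normalised throughout.

\begin{lemma}\label{fibre}
The representation $\xi$ factors through the component group of $L\cap M$, which is also that of $M$. For $\lambda>0$, the module $\mathcal F_{i\lambda}$ has the same composition factors as $I(\xi,i\lambda)$, where $I(\xi,\nu)=\Ind_{MN}^H(\xi\otimes|\beta|^{\nu})$.
\end{lemma}

\begin{proof}
There are only finitely many irreducible representations of $M$ with infinitesimal character $\rho_0$. Hence there is a finite sum $\xi'$ of them such that $\mathcal F_{i\lambda}$ and $I(\xi',i\lambda)$ have the same composition factors for infinitely many $\lambda$.

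Let $l\in L$, let $u\in U(\hc)$ have degree $d$, and compress $lu$ to the $\delta$-isotypic subspace. Its traces on $\mathcal F_\nu$ and on $I(\xi',\nu)$ are polynomials in $\nu$ of degree at most $d$. For $\mathcal F_\nu$ this is seen in a basis of $\pi_\delta$ over $\C[\Omega]$ that lifts a homogeneous basis of $\gr\pi_\delta$. The two polynomials are therefore equal.

For $\mathcal F_\nu$, the coefficient of $\nu^d$ is the trace of $l$ times the symbol of $u$ on $\gr\pi_K/(\varphi-1)$. By Lemma \ref{free}, this module is $\Ind_{L\cap M}^L\xi$, with $S(\pc\cap\hc)$ acting by evaluation on the orbit of $T_0/2$. For $I(\xi',\nu)$, the compact picture gives the same description with $\xi'$ in place of $\xi$. These traces determine the inducing representation, so $\xi'|_{L\cap M}\cong\xi$. Thus $\xi'$ is finite dimensional with infinitesimal character $\rho_0$, and it is trivial on the identity component of $M$. The equality of traces for all $\nu$ gives the last statement.
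\end{proof}

We can now state the branching theorem. We write $A_S(\nu)$ also for its unitary completion.

\begin{thm}\label{main}
Let $(G,H)$ be of type {\rm(I)} or {\rm(II)}, with $\OO\cap\qc\ne\emptyset$, and let $\pi$ be a minimal representation of $G$. With $s_S$ and $\xi$ given by \eqref{sS} and \eqref{xi},
$$\pi|_H\cong\int_0^\infty I(\xi,i\lambda)\,d\lambda\ \oplus\ \bigoplus_{S\in\mathcal S}\ \bigoplus_{\substack{\nu\in s_S+\Z\\ \nu>0,\ \nu\notin\mathcal Z}}A_S(\nu)\ \oplus\ \HH_{\mathcal Z}.$$
Here $\HH_{\mathcal Z}$, the sum of the eigenspaces of $\Omega$ with eigenvalues $\nu^2$, $\nu\in\mathcal Z$, has finite length. If $\sigma(J)=J$, and in particular if $\f g\not\cong\f{su}(n,m)$, then $\mathcal Z$ is empty and $\HH_{\mathcal Z}=0$.
\end{thm}

\begin{proof}
Every eigenspace of $\Omega$ is admissible and has an infinitesimal character, so it has finite length. By Propositions \ref{roots} and \ref{resolvent}, Lemma \ref{support} and Theorem \ref{discrete}, only the absolutely continuous part remains. Outside the continuous case it is zero, by Lemma \ref{free}.

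In the continuous case it is the direct integral over $\lambda>0$ of the completions of $\mathcal Q_\lambda=\mathcal F_{i\lambda}/\ker W(i\lambda)$. Each $\mathcal Q_\lambda$ is unitary, hence semisimple. By Lemma \ref{fibre}, it suffices to show that no composition factor is lost for generic $\lambda$.

By Lemma \ref{support} and \eqref{rec}, $W(\nu)f$ is an odd meromorphic function on $\C$. We claim that
\begin{equation}\label{nonzero}
W(\cdot)f\not\equiv0\qquad\text{for }0\ne f\in\pi_K .
\end{equation}
Otherwise $f$ would be a finite sum of eigenvectors, whereas $\pi_K$ is free over $\C[\Omega]$.

Suppose first that $\xi$ is multiplicity free. Assume that for some constituent $\chi$ the factor $I(\chi,i\lambda)$ is missing from $\mathcal Q_\lambda$ for uncountably many $\lambda$. Take an $L$-type $\delta$ of $I(\chi,\nu)$, and consider the algebra generated by the compressions used in Lemma \ref{fibre}. By Burnside's theorem it has an element $u(\nu)$, polynomial in $\nu$, that acts as a nonzero scalar on $I(\chi,\nu)_\delta$ and as zero on the other constituent, if there is one. Then $u(i\lambda)$ kills $(\mathcal Q_\lambda)_\delta$ for uncountably many $\lambda$. Modulo $\Omega-\nu^2$, the space $u(\nu)\pi_\delta$ contains a nonzero element $f_0+\nu f_1$ with $f_i\in\pi_\delta$, and $W(\nu)(f_0+\nu f_1)$ vanishes identically. Since $W$ is odd, it kills both $f_0$ and $f_1$. This contradicts \eqref{nonzero}.

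Suppose next that $\xi=\chi\oplus\chi$. Then no element of $L\cap M$ exchanges the two points of $\Xi$, so $\Sigma$ has two components. They are exchanged by $X\mapsto-X$, because $\mathcal C$ is irreducible. By \eqref{parity}, the sums of the $V_j$ with $j$ even and with $j$ odd are orthogonal $\C[\Omega]$-submodules. Specialised at $\varphi=4$, each has the $L$-types of the sections over one component of $\Sigma$, that is, those of $I(\chi,\nu)$. Take a lowest $L$-type $\delta$ of $I(\chi,i\lambda)$; it has multiplicity one (\cite{V79}). The even and odd parts of $\pi_\delta$ then each contribute one copy of $\delta$ to $\mathcal F_\nu$. By \eqref{nonzero} both copies survive in $\mathcal Q_\lambda$ for generic $\lambda$, and so do both composition factors.
\end{proof}

The representations $I(\xi,i\lambda)$ have at most two irreducible summands. The modules $A_S(\nu)$ are irreducible for large $\nu$ and may vanish for small $\nu$. They are irreducible or zero for all $\nu>0$ whenever the moment map of $T^*Y$ is birational onto a normal variety (\cite{V88}). This holds in case (I): there $\f h_0+\f n$ is the Jacobson--Morozov parabolic subalgebra of an even nilpotent element, and $\f n$ is abelian, so that \cite{Ke} applies. In case (II) we make no further claim about irreducibility at small $\nu$.

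\section{Examples}

We first return to the case studied in \cite{Se}.

\begin{cor}\label{su}
Let $n\ge m\ge1$ and $n+m\ge3$. Let $\pi_1$ be the representation of $SU(n,m)$ with reproducing kernel $\det(I-zw^*)^{-1}$, and let $H=SO_0(n,m)$. Then
$$\pi_1|_H\cong\int_0^\infty I(1,i\lambda)\,d\lambda\ \oplus\bigoplus_{\nu\in\frac{n-m-2}4-\N,\ \nu>0}\HH_\nu ,$$
where $\HH_\nu$ is the irreducible spherical representation with infinitesimal character $\nu\beta+\rho_0$.
\end{cor}

\begin{proof}
Here $\sigma$ exchanges $\f p^+$ and $\f p^-$, and $L$ acts trivially on $V_0$. So $\mathcal S$ is empty and $\xi=1$, and it remains to find $\HH_{\mathcal Z}$. The constant function is cyclic for $H$, since the real matrices form a set of uniqueness for holomorphic functions. Hence each eigenspace is generated by its $L$-invariants.

In the oscillator model (\cite{HT}), $\HH^L$ is the space of weight $(n-m)/2$ in the $\f{sl}_2$-module $D^+_{n/2}\otimes D^-_{m/2}$, where $D^\pm_l$ has extreme weight $\pm l$. There $\Omega$ is the Casimir operator of $\f{sl}_2$, with value $(l-1)^2/4$ on $D_l^+$. The discrete summands of this tensor product are the $D^+_l$ with $l\in\frac{n-m}2-2\N$ and $l>1$, each occurring once (\cite{GK}). So the eigenvalues are as stated. Each eigenspace has a single line of $L$-invariants, and is therefore irreducible.
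\end{proof}

By Proposition \ref{roots}, point masses of this exceptional kind occur for no other $\f g$ in Theorem \ref{main}. In the next two corollaries, $MN$ is the Heisenberg parabolic subgroup of $H$, and $\varepsilon=\operatorname{sgn}\beta$.

\begin{cor}\label{tensor}
Let $\f h$ be absolutely simple, not Hermitian and not of type $A$. Let $\pi$ be a minimal representation of $H$, with $L$-types of highest weights $\mu+j\alpha$. Then
$$\pi\otimes\pi\cong\int_0^\infty\big(I(1,i\lambda)\oplus I(\varepsilon,i\lambda)\big)\,d\lambda\ \oplus\bigoplus_{\nu\in\langle\mu,\alpha^\vee\rangle+\frac12+\Z,\ \nu>0}A_S(\nu),$$
where $S$ is the orbit of the $\theta$-stable Heisenberg parabolic subalgebra defined by the noncompact root $\alpha$. For the split forms of $E_6$, $E_7$ and $E_8$, the sum is over $\nu=\frac12,\frac32,\frac52,\dots$.
\end{cor}

\begin{proof}
We have $\mathcal C=\mathcal C'\times\mathcal C'$, where $\mathcal C'$ is the orbit belonging to $\pi$. So there is a single $S\cong\mathbb P(\mathcal C')$. The two traces in \eqref{sS} are $h^\vee-2$ and $h^\vee$, which gives $s_S=\langle\mu,\alpha^\vee\rangle-\frac12$. For the split groups of type $E$ we have $\mu=0$.

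The set $\Xi$ has two points. They are exchanged by the elements of $L\cap M$ with $\varepsilon=-1$, which exist because $\f h$ is not Hermitian. The representation $\pi$ is the only minimal one (\cite{T1}), hence self-dual. So the fibre at $(X_1,\overline{X_1})$ is the product of a line with its dual, and $\xi=1\oplus\varepsilon$.
\end{proof}

\begin{cor}\label{complex}
Let $G$ be a complex simple group, not of type $A$ or $C$, with dual Coxeter number $h^\vee$ and minimal representation $\pi$. For every connected real form $H$,
$$\pi|_H\cong\int_0^\infty\big(I(1,i\lambda)\oplus I(\varepsilon,i\lambda)\big)\,d\lambda\ \oplus\ \bigoplus_S\ \bigoplus_{\nu\in\frac{h^\vee-1}2+\Z,\ \nu>0}A_S(\nu).$$
Here $S$ runs through the $L$-orbits of lines of minimal nilpotent elements of $\hc$ lying in $\lc$. The integral is omitted if $\f h$ does not meet the minimal orbit of $\hc$.
\end{cor}

\begin{proof}
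We can identify $\pc$ with $\hc$, the orbit $\mathcal C$ with the whole minimal orbit, and $\pc\cap\qc$ with $\lc$. The continuous case is that in which $\f h$ has a Heisenberg parabolic subalgebra. Since $V_0$ is trivial, $\xi$ is then the permutation representation on the two points of $\Xi$, which is $1\oplus\varepsilon$. Formula \eqref{sS} gives $2s_S=h^\vee-1-\dim(\f n\cap\pc)$. This dimension is even, because $\f n\cap\pc$ is a symplectic subspace of $\hc\cap\f g_1$.
\end{proof}

As an illustration of case (I), take $\f g=\f e_{8(8)}$ and let $\f h$ be one of its four noncompact symmetric subalgebras
$$\f{so}(8,8),\qquad \f e_{7(7)}+\f{sl}(2,\R),\qquad \f{so}^*(16),\qquad \f e_{7(-5)}+\f{su}(2).$$
The set $\mathcal S$ has $1$, $2$, $3$ and $1$ elements respectively, one for each $L$-irreducible summand of $\pc\cap\qc$. Every $s_S$ is an integer, so each $S$ contributes $\bigoplus_{\nu=1}^\infty A_S(\nu)$. We have $\dim\xi=2$ for the first three subalgebras and $\xi=0$ for the last.

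\end{document}
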